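# Spaces of singular matrices. The number of irreducible components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\operatorname{Sing}(n,m)$ be the variety of those $m$-tuples of $n\times n$ matrices whose linear span contains no invertible matrix. We determine the growth of the number of its irreducible components, up to a logarithmic factor in the exponent. In characteristic zero, for $m\ge 10$ and large $n$, this number lies between $2^{cn^2}$ and $n^{mn^2}$, where $c>0$ is an absolute constant. The same orders of growth hold for the Fano schemes of the determinant. Our main tool, valid in all characteristics, transfers every component of a variety of at least five commuting matrices to a component of a variety of singular tuples. We apply it to commuting matrices which encode the solutions of a Schubert problem.

## Introduction

The tuples $(A_1,\dots,A_m)$ of $n\times n$ matrices for which $\det(\sum x_iA_i)$ vanishes identically form an affine variety $\operatorname{Sing}(n,m)$. Deciding membership in it is Edmonds' problem [5], and an efficient deterministic solution would imply circuit lower bounds [14]. Makam and Wigderson [17], who proved that this variety is in general not a null cone, have advocated the study of its geometry. The first question is how many irreducible components it has, or in other words, in how many essentially different ways a space of matrices can be singular.

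For $m=2$, Kronecker's theory of pencils gives $n$ components. They consist of compression spaces, which map some subspace into one of smaller dimension. Chan and Ilten [3] studied such components in the setting of Fano schemes. Further sources of singularity, beginning with skew-symmetry in odd size, were examined by Lovász [16], and Draisma [4] obtained maximal singular spaces from representations of Lie algebras. Classifications are available when the rank is small: see Atkinson [1] and Eisenbud and Harris [7] for rank at most three, and Huang and Landsberg [11] for rank four. These results leave the growth of the number of components open. For fixed $m$, we know of no published lower bound which is even exponential in $n$.

We show that, for every fixed $m\ge10$, the number is $\exp(n^{2+o(1)})$ in characteristic zero (Theorem A, Section 2). So Bézout's bound is nearly attained. Any classification of ten-dimensional singular spaces by irreducible families needs at least a constant times $n^2$ bits merely to name the families.

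The proof moves the counting problem through a chain of varieties. The first link is Proposition C of Section 2. We take the third Koszul matrix of a commuting tuple and border it with arbitrary rows and columns until it is square of corank one. We then show that a suitable matrix of this shape keeps its shape under all singular deformations. Koszul matrices have long been used to detect commutativity in complexity theory [15, 20], and bordering goes back to the imprimitive spaces of Atkinson and Lloyd [2].

It remains to produce many components of a commuting variety. These varieties have been classified for small matrices by Jelisiejew and Šivic [13], and they inherit the pathologies which Jelisiejew [12] found on Hilbert schemes. We need a quantitative construction, in which $2^{cd^2}$ components are carried by matrices of size $d$. Section 3 obtains that many rigid configurations of subspaces from the transversality theorem of Mukhin, Tarasov and Varchenko [18]. Section 4 stores them in nine commuting matrices.

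## 1. Notation and tools

Throughout, $K$ is an algebraically closed field. Varieties may be reducible, and $\operatorname{irr}\mathcal X$ is the number of irreducible components of $\mathcal X$. We put $r=m-1$ and $S=K[s_0,\dots,s_r]$, and view a point of $\operatorname{Sing}(n,m)$ as an $n\times n$ matrix of linear forms in $S$ with zero determinant. Two matrices are *equivalent* if they differ by left and right multiplication with constant invertible matrices. By $\operatorname{Com}_r(N)$ we denote the variety of commuting $r$-tuples of $N\times N$ matrices. Its components are cones and are stable under conjugation.

The letter $R$ always stands for a complete noetherian local $K$-algebra with maximal ideal $\mathfrak m$ and residue field $K$. A *deformation* of a matrix, tuple or module is an object of the same kind over $R$ which reduces to it modulo $\mathfrak m$. Deformed modules are required to be $R$-free, and deformed subspaces to be direct summands. We use Nakayama's lemma and the lifting of idempotents without comment.

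Deformations detect components as follows. Let $x\in\mathcal Z'\subseteq\mathcal Z\subseteq\mathcal X$, with $\mathcal Z,\mathcal Z'$ closed and irreducible, and let $R$ be the completed local ring of $\mathcal X$ at $x$. By faithful flatness, $R$ has primes $\mathfrak p\subseteq\mathfrak q$ lying over the generic points of $\mathcal Z$ and $\mathcal Z'$.

For $X\in\operatorname{Com}_r(N)$, the commuting operators $\sigma_i=s_i-s_0X_i$, $1\le i\le r$, form a regular sequence on $S^N$. We write
$$d_j(X):\ \textstyle\bigwedge^jK^r\otimes S^N\longrightarrow\bigwedge^{j-1}K^r\otimes S^N$$
for the differentials of their Koszul complex. These are matrices of linear forms, of rank $\binom{r-1}{j-1}N$. The complex resolves the graded module $K^N[s_0]$, on which $s_i$ acts as $s_0X_i$. Its transpose is exact except at $\bigwedge^r$, where the cokernel is the corresponding module for the transposed tuple. The exactness statements remain true over $R$.

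Finally, if the complement of an open set $\Omega\subseteq\mathbb P^r$ has codimension at least $e$, then
$$H^i(\Omega,\mathcal O(j))=H^i(\mathbb P^r,\mathcal O(j))\qquad\text{for } i\le e-2. \tag{1}$$

## 2. Bordered Koszul matrices and transfer of components

**Theorem A.** *Suppose that $\operatorname{char}K=0$. There are absolute constants $c>0$ and $n_0$ such that*
$$2^{cn^2}\ \le\ \operatorname{irr}\operatorname{Sing}(n,m)\ \le\ n^{mn^2}$$
*for all $m\ge10$ and $n\ge n_0$.*

The count is not an artefact of the choice of a spanning tuple. Let $\operatorname{Fano}(n,m)$ be the subvariety of the Grassmannian consisting of the $m$-dimensional spaces of singular $n\times n$ matrices.

**Corollary B.** *Suppose that $\operatorname{char}K=0$, and fix $m\ge10$. There is a constant $c_m>0$ such that $2^{c_mn^2}\le\operatorname{irr}\operatorname{Fano}(n,m)\le n^{mn^2}$ for all large $n$.*

We begin with the passage from commuting to singular tuples, for which the characteristic is irrelevant. Assume that
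$$r\ge5,\qquad N\ge1,\qquad n\ge\Bigl(\tbinom r3+r-1\Bigr)N-1, \tag{2}$$
and put
$$a=n-(r-1)N+1,\qquad b=\tbinom r2N,\qquad \rho=\tbinom{r-1}2N,\qquad p=b-\rho,\qquad q=a-\rho .$$
Then $a\ge\binom r3N$ and $n=a+p-1=b+q-1$. Let $A(X)$ be the $b\times a$ matrix obtained from $d_3(X)$ by appending zero columns. It has rank $\rho$. For matrices $P,Q,H$ of linear forms, we form the $n\times n$ matrix
$$M(X,P,Q,H)=\begin{pmatrix}A(X)&P\\ Q&H\end{pmatrix},$$
where $P$ has $p-1$ columns and $Q$ has $q-1$ rows. Its rank is at most $\rho+(p-1)+(q-1)=n-1$.

For a component $\mathcal Y$ of $\operatorname{Com}_r(N)$, let $\mathcal Z(\mathcal Y)\subseteq\operatorname{Sing}(n,m)$ be the closure of the set of all matrices equivalent to some $M(X,P,Q,H)$ with $X\in\mathcal Y$. This set is irreducible. We will study all the $\mathcal Z(\mathcal Y)$ at a point which they have in common.

Let $\Omega$ be $\mathbb P^r$ with the point $s_1=\dots=s_r=0$ removed. On $\Omega$, the Koszul complex for $X=0$ is an exact sequence of vector bundles. With $A_0=A(0)$, the sheaves
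$$\mathcal C=\operatorname{coker}\bigl(A_0:\mathcal O(-1)^a\to\mathcal O^b\bigr),\qquad \mathcal D=\operatorname{coker}\bigl(A_0^{T}:\mathcal O(-1)^b\to\mathcal O^a\bigr)$$
are therefore locally free on $\Omega$, of ranks $p$ and $q$. We have
$$H^0(\Omega,\mathcal C)=K^b,\qquad H^0(\Omega,\mathcal D)=K^a,\qquad H^1(\Omega,\mathcal C^*(1))=0. \tag{3}$$

Indeed, $d_2$ identifies $\mathcal C$ with the kernel of $d_1:\mathcal O(1)^{rN}\to\mathcal O(2)^N$. By (1), its sections are the linear syzygies of $d_1$, and the columns of $d_2$ form a basis of these. Apart from a trivial summand, $\mathcal D$ is likewise identified by $d_4^T$ with the kernel of $d_5^T$. The same argument applies, since $r\ge5$ makes the transposed complex exact at $\bigwedge^4$. The last equality follows from (1) and the sequence $0\to\mathcal O(-1)^N\to\mathcal O^{rN}\to\mathcal C^*(1)\to0$.

The matrices $P$ and $Q^T$ induce maps $\mathcal O(-1)^{p-1}\to\mathcal C$ and $\mathcal O(-1)^{q-1}\to\mathcal D$. At a given point of $\Omega$, failure of injectivity is a condition of codimension two on $P$, and also on $Q$. By a dimension count, we may choose $P_0,Q_0$ so that the degeneracy loci $\Delta,\Delta'$ have codimension at least two and $\Delta\cap\Delta'$ has codimension at least four.

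The two cokernels then have projective dimension at most one and are locally free in codimension one. So they are torsion-free of rank one. Maximal minors thus give exact sequences
$$0\to\mathcal O(-1)^{p-1}\to\mathcal C\xrightarrow{\ u\ }\mathcal L,\qquad 0\to\mathcal O(-1)^{q-1}\to\mathcal D\xrightarrow{\ v\ }\mathcal L', \tag{4}$$
with line bundles $\mathcal L,\mathcal L'$. We set $M_0=M(0,P_0,Q_0,0)$. This matrix lies on every $\mathcal Z(\mathcal Y)$.

**Lemma 1.** *Let $M$ be a deformation of $M_0$ with $\det M=0$. After an equivalence over $R$ which is trivial modulo $\mathfrak m$, all $(\rho+1)$-minors of the upper left $b\times a$ block $A$ of $M$ vanish.*

*Proof.* We first determine the kernel of $u\otimes v$ on $H^0(\Omega,\mathcal C\otimes\mathcal D(1))$. At each point of $\Omega'=\Omega\setminus(\Delta\cap\Delta')$, one of the sequences (4) is a split short exact sequence. Hence
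$$0\to\mathcal O(-1)^{(p-1)(q-1)}\to\mathcal D^{p-1}\oplus\mathcal C^{q-1}\to\mathcal C\otimes\mathcal D(1)\xrightarrow{u\otimes v}\mathcal L\otimes\mathcal L'(1)$$
is exact on $\Omega'$. Now $H^1(\Omega',\mathcal O(-1))=0$ by (1), and sections of vector bundles extend uniquely from $\Omega'$ to $\Omega$. In view of (3), every element of the kernel is therefore represented by a matrix $P_0B+B'Q_0$, with $B$ and $B'$ constant.

Suppose that the $(\rho+1)$-minors of $A$ vanish modulo $\mathfrak m^l$, as they do for $l=1$. We compute modulo $\mathfrak m^{l+1}$. Locally on $\Omega$, row and column operations bring $A$ to the form $\operatorname{diag}(I_\rho,\varphi)$, where $\varphi$ has coefficients in $\mathfrak m^l$. These local matrices define a section
$$\varphi\in H^0(\Omega,\mathcal C\otimes\mathcal D(1))\otimes\mathfrak m^l/\mathfrak m^{l+1}.$$
To see this, take local vectors $y,z$ with $yA\equiv0$ and $Az\equiv0$ modulo $\mathfrak m^l$. The product $yAz$ depends only on their reductions modulo $\mathfrak m$, and $\varphi$ is the resulting pairing of $\mathcal C^*$ with $\mathcal D^*$.

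Up to a unit, $\det M$ is locally the determinant of a matrix $\left(\begin{smallmatrix}\varphi&\bar P\\ \bar Q&*\end{smallmatrix}\right)$, with $\bar P$ of size $p\times(p-1)$ and $\bar Q$ of size $(q-1)\times q$. Every term of this determinant contains an entry of $\varphi$, and the terms containing two such entries vanish. The remaining terms add up to $\pm(u\otimes v)(\varphi)$.

Consequently $\varphi$ is represented by $P_0B+B'Q_0$, where $B,B'$ have entries in $\mathfrak m^l$. Subtract from the first $a$ columns of $M$ the combinations of the other columns prescribed by $B$, and treat the rows similarly by means of $B'$. This makes $\varphi$ zero, so the minors now vanish modulo $\mathfrak m^{l+1}$. The successive equivalences converge. ∎

**Lemma 2.** *Let $A$ be a deformation of $A_0$ whose $(\rho+1)$-minors vanish. After an equivalence which is trivial modulo $\mathfrak m$, we have $A=A(X)$ for a commuting tuple $X$ with entries in $\mathfrak m$.*

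*Proof.* On $\Omega\times\operatorname{Spec}R/\mathfrak m^l$, the matrix $A$ is locally of the form $\operatorname{diag}(I_\rho,0)$. Its left kernels $\mathcal N_l$ thus fit into exact sequences
$$0\to\mathcal C^*\otimes\mathfrak m^l/\mathfrak m^{l+1}\to\mathcal N_{l+1}\to\mathcal N_l\to0 .$$
By (3), sections of $\mathcal N_l(1)$ lift to $\mathcal N_{l+1}(1)$. By (1), they are rows of linear forms. So $d_2(0)$ has a deformation $\tilde d_2$ with $\tilde d_2A=0$.

Modulo each $\mathfrak m^l$, the matrix $\tilde d_2$ factors on $\Omega$ through the cokernel of $A$, which is locally free of rank $p$. Hence its $(p+1)$-minors vanish. Moreover, $d_2(0)$ has constant rank $p$ on $\Omega$ and cokernel $\mathcal O(1)^N$, and $H^1(\Omega,\mathcal O)=0$. Repeating the argument, we obtain a deformation $\tilde d_1$ of $d_1(0)$ with $\tilde d_1\tilde d_2=0$.

The coefficients of $s_1,\dots,s_r$ in $\tilde d_1$ form an invertible $rN\times rN$ matrix. After a change of basis, we thus have $\tilde d_1=(s_i-s_0X_i)_{i}$, where the $X_i$ have entries in $\mathfrak m$. A vector with components $\sum_{j=0}^r s_jw_{ij}$, where $w_{ij}\in R^N$, is killed by $\tilde d_1$ precisely when $(w_{ij})_{i,j\ge1}$ is alternating and
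$$w_{j0}=\sum_iX_iw_{ij},\qquad \sum_{i,j\ge1}X_jX_iw_{ij}=0 .$$
The alternating arrays of the columns of $\tilde d_2$ form a basis of $\bigwedge^2K^r\otimes R^N$, because they do so modulo $\mathfrak m$. It follows that the $X_i$ commute and that $\tilde d_2=d_2(X)g$, with $g\equiv1$.

The columns of $gA$ are now linear syzygies of $d_2(X)$. So $gA=d_3(X)h$ for a constant matrix $h\equiv(I\ \ 0)$, and column operations turn $h$ into $(I\ \ 0)$. ∎

To go back from $M$ to $X$, we call $(X,P,Q,H)$ *good* if three conditions hold:

- $M(X,P,Q,H)$ has rank $n-1$.
- Some $a-1$ rows of $\binom{A(X)}Q$ have linearly independent maximal minors.
- Some $b-1$ columns of $(A(X)\ \ P)$ have linearly independent maximal minors.

These conditions are open. They hold for $(0,P_0,Q_0,0)$. Indeed, $M_0$ has rank $n-1$ off $\Delta\cup\Delta'$. Its kernel vectors are given by the maps $K^a\to H^0(\mathcal L')$ and $K^b\to H^0(\mathcal L)$, which are injective by (3) and (4).

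**Lemma 3.** *If two good quadruples over a field $L\supseteq K$ yield equivalent matrices, their commuting tuples are conjugate.*

*Proof.* The kernel of $M(X,P,Q,H)$ over $L(s_0,\dots,s_r)$ is spanned by a vector whose first $a$ entries are linearly independent over $L$ and whose other entries vanish. So the kernel determines the span of the first $a$ coordinate vectors. The left kernel similarly determines the span of the first $b$ coordinate rows.

An equivalence therefore restricts to an equivalence of the blocks $A(X)$, and induces an isomorphism of their graded cokernels. Since $\operatorname{coker}A(X)$ is the second syzygy module in the Koszul complex,
$$\operatorname{Ext}^{r-2}_{S\otimes L}(\operatorname{coker}A(X),\,S\otimes L)=\operatorname{coker}d_r(X)^T .$$
This graded module determines $X$ up to conjugacy. ∎

**Proposition C.** *Under the assumptions (2), the assignment $\mathcal Y\mapsto\mathcal Z(\mathcal Y)$ is an injection from the set of irreducible components of $\operatorname{Com}_r(N)$ to the set of irreducible components of $\operatorname{Sing}(n,r+1)$.*

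*Proof.* Over a field extension, the generic point of $\mathcal Z(\mathcal Y)$ comes from a good quadruple whose tuple $X'$ is the generic point of $\mathcal Y$. Injectivity thus follows from Lemma 3.

Let $\mathcal Z\supseteq\mathcal Z(\mathcal Y)$ be a component of $\operatorname{Sing}(n,r+1)$, and let $R$ be the completed local ring of that variety at $M_0$. Choose primes $\mathfrak p\subseteq\mathfrak q$ over the generic points of $\mathcal Z$ and $\mathcal Z(\mathcal Y)$. By Lemmas 1 and 2, the tautological matrix over $R$ is equivalent to some $M(X,P,Q,H)$, with a quadruple that is good at every prime.

The value $X(\mathfrak p)$ lies on a component $\mathcal Y'$. Then $\mathcal Z\subseteq\mathcal Z(\mathcal Y')$, and so $\mathcal Z=\mathcal Z(\mathcal Y')$. The specialization $X(\mathfrak q)$ lies on $\mathcal Y'$ as well, and it is conjugate to $X'$ by Lemma 3. Hence $\mathcal Y=\mathcal Y'$. ∎

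The remaining ingredient will be established in Sections 3 and 4.

**Proposition D.** *Suppose that $\operatorname{char}K=0$. There is an absolute constant $C$ such that, for every large integer $k$, some $d\le Ck$ satisfies $\operatorname{irr}\operatorname{Com}_9(d)\ge2^{k^2}$.*

*Proof of Theorem A and Corollary B.* The variety $\operatorname{Sing}(n,m)$ is defined by polynomials of degree $n$ in $mn^2$ variables. The upper bound is therefore Bézout's inequality [10].

For the lower bound, take $k=\lfloor n/(92C)\rfloor$ and $d$ as in Proposition D. Since $\binom93+8=92$, Proposition C gives $\operatorname{irr}\operatorname{Sing}(n,10)\ge2^{k^2}$. For larger $m$, forgetting matrices maps $\operatorname{Sing}(n,m)$ onto $\operatorname{Sing}(n,10)$. A surjection cannot increase the number of components, so the theorem follows.

The linearly independent tuples form an open subset of $\operatorname{Sing}(n,m)$, which is a principal $\operatorname{GL}_m$-bundle over $\operatorname{Fano}(n,m)$. Every $\mathcal Z(\mathcal Y)$ meets this subset, since the block $H$ is arbitrary and has at least $m$ entries. As $\operatorname{Com}_{m-1}(d)$ maps onto $\operatorname{Com}_9(d)$, the corollary follows from Propositions C and D with $r=m-1$. ∎

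**Remarks.**

**1.** The compression spaces form $n$ irreducible closed subsets of $\operatorname{Sing}(n,m)$. So, on all but at most $n$ of the components, the general member is not a compression space.

**2.** We do not decide the growth for $3\le m\le9$ or in positive characteristic. Nor do we decide whether the factor $\log n$ between the two exponents in Theorem A is needed.

## 3. Rigid configurations of subspaces

From now on, $\operatorname{char}K=0$.

### (I) A Schubert problem

Let $E$ be the space of polynomials in $K[x]$ of degree less than $18k$. For $z=0,\dots,31$, let $F_z\subseteq E$ consist of the multiples of $(x-z)^{2k}$. By a *solution* we mean a subspace $W\subseteq E$ with
$$\dim W=2k,\qquad \dim(W\cap F_z)\ge k\quad\text{for } z=0,\dots,31 .$$
Each of the $32$ conditions defines a Schubert variety for the square partition $(k^k)$, and the Grassmannian has dimension $32k^2$.

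**Theorem (Mukhin, Tarasov, Varchenko [18]).** *In a Grassmannian of subspaces of the complex polynomials of bounded degree, take Schubert varieties relative to the flags given by the order of vanishing at distinct real points. If their codimensions add up to the dimension of the Grassmannian, their scheme-theoretic intersection is finite and reduced.*

Finiteness is due to Eisenbud and Harris [6]. Our intersection is defined over $\mathbb Q$, so the conclusion holds over $K$. It is well known that Littlewood–Richardson numbers can be exponentially large in the number of boxes [19]. We need the following instance.

**Lemma 4.** *The number of solutions is finite and at least $12^{k^2}$.*

*Proof.* Write $\mathbb S_\nu$ for the irreducible $\operatorname{GL}_{2k}$-module of highest weight $\nu$, and put $\mathbb S=\mathbb S_{(k^k)}$. By the theorem, the number of solutions is the multiplicity of $\det^{16k}$ in $\mathbb S^{\otimes32}$. Since $\mathbb S^*\cong\mathbb S\otimes\det^{-k}$, this equals $\sum c_\nu^2$, where $\mathbb S^{\otimes16}=\bigoplus\mathbb S_\nu^{c_\nu}$.

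The formulas of Weyl and Cauchy give
$$\dim\mathbb S=\prod_{i\le k<j\le2k}\frac{k+j-i}{j-i}\ge\Bigl(\frac32\Bigr)^{k^2},\qquad \sum_{|\nu|=16k^2}(\dim\mathbb S_\nu)^2\le\binom{20k^2}{4k^2}\le(5e)^{4k^2}.$$
By the Cauchy–Schwarz inequality, $\sum c_\nu^2\ge\bigl((3/2)^{32}/(5e)^4\bigr)^{k^2}\ge12^{k^2}$. ∎

### (II) Translation into inclusions

Define operators on $E$ by $(Tf)(x)=f(x-1)$ and $(Df)(x)=f(2x)$. They satisfy the Baumslag–Solitar relation $TD=DT^2$, and we have $DF_0=F_0$ and $TF_z=F_{z+1}$. We record these facts as inclusions of subspaces, by the classical method of von Staudt.

Given a solution $W$, choose $k$-dimensional subspaces $W_z\subseteq W\cap F_z$, and consider the lists
$$\Sigma=(1,\,T,\,T^2,\,D,\,TD),\qquad \Phi=(W,\,F_0,\dots,F_{31},\,W_0,\dots,W_{31}).$$
A superscript $(i)$ will indicate the $i$-th summand of $E^3$. The *basic* subspaces of $E^3$ are the $E^{(i)}$, the $F^{(i)}$ for $F\in\Phi$, and the graphs
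$$\Gamma_{ij}(A)=\{f^{(i)}-(Af)^{(j)}\mid f\in E\},\qquad A\in\Sigma,\ i\ne j .$$
The *configuration* of $W$ is the family $(V_\gamma)_{\gamma\in I}$ of all sums of one or two basic subspaces. These subspaces are nonzero and proper, and the finite index set $I$ depends on neither $k$ nor $W$. A *deformation* of the configuration is a family of deformations $\tilde V_\gamma\subseteq E^3\otimes R$ such that $V_\gamma\subseteq V_\delta$ implies $\tilde V_\gamma\subseteq\tilde V_\delta$.

**Lemma 5.** (1) *An endomorphism of $E^3$ which preserves every $V_\gamma$ is a scalar.*

(2) *Let $(\tilde V_\gamma)$ and $(\tilde V'_\gamma)$ be deformations of the configurations of solutions $W$ and $W'$, over domains contained in a common field $L\supseteq K$. If an automorphism of $E^3\otimes L$ carries $\tilde V_\gamma\otimes L$ onto $\tilde V'_\gamma\otimes L$ for every $\gamma$, then $W=W'$.*

*Proof.* (1) Such an endomorphism has the form $\operatorname{diag}(g,g,g)$, where $g$ commutes with $D$ and $T$. Then $g$ is diagonal in the monomial basis and commutes with $\log T=-d/dx$. So it is a scalar.

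(2) If two basic subspaces meet in zero, the deformation of their sum is the sum of their deformations, by comparison of ranks. Hence $E^3\otimes R=\bigoplus\tilde E^{(i)}$, and $\tilde\Gamma_{ij}(A)=\{f-\tilde A_{ij}f\}$ for a map $\tilde A_{ij}:\tilde E^{(i)}\to\tilde E^{(j)}$.

Let $\{i,j,l\}=\{1,2,3\}$. Whenever $A,B,BA\in\Sigma$, the inclusion $\Gamma_{il}(BA)\subseteq\Gamma_{ij}(A)\oplus\Gamma_{jl}(B)$ yields
$$(\widetilde{BA})_{il}=\tilde B_{jl}\tilde A_{ij}.$$
The case $A=B=1$ identifies the three $\tilde E^{(i)}$ compatibly with one module $\tilde E$. The cases $A=1$ and $B=1$ then show that $\tilde A=\tilde A_{ij}$ is independent of $i,j$.

If $AF\subseteq F'$ with $F,F'\in\Phi$, then $F^{(i)}\subseteq\Gamma_{ij}(A)\oplus F'^{(j)}$, and so $\tilde A\tilde F^{(i)}\subseteq\tilde F'^{(j)}$. In particular, $\tilde F=\tilde F^{(i)}$ is independent of $i$. We have obtained, functorially in the configuration, data satisfying
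$$\tilde T\tilde D=\tilde D\tilde T^2,\qquad \tilde D\tilde F_0=\tilde F_0,\qquad \tilde T\tilde F_z=\tilde F_{z+1},\qquad \tilde W_z\subseteq\tilde W\cap\tilde F_z .$$

We now normalize these data. As $\tilde T$ is conjugate to its square, its eigenvalues are roots of unity. Its characteristic polynomial thus has coefficients in $K$ and equals that of $T$. Lifting a cyclic vector, we may identify $\tilde E$ with $E\otimes R$ in such a way that $\tilde T=T$.

Put $\partial=\log T$, so that $\partial D=2D\partial$. The operator $D^{-1}\tilde D$ commutes with $T^2$, and hence is a polynomial in $\partial$. So $\tilde D=\lambda D\exp g(\partial)$, with $\lambda\in1+\mathfrak m$ and a polynomial $g$ over $\mathfrak m$ without constant term. Choose another such polynomial $h$ with $h(\partial)-h(2\partial)=g(\partial)$. Conjugation by $\exp h(\partial)$ then gives $\tilde D=\lambda D$.

The $D$-stable direct summand $\tilde F_0$ is spanned by monomials, so it equals $F_0\otimes R$. Consequently $\tilde F_z=F_z\otimes R$ for all $z$. Since there are only finitely many solutions and $R$ is a domain, $\tilde W=W\otimes R$.

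Normalize the second deformation in the same way. The given automorphism induces an automorphism of $E\otimes L$ which commutes with $T$, conjugates $\lambda D$ to $\lambda'D$, and takes $W\otimes L$ to $W'\otimes L$. Traces show that $\lambda=\lambda'$. As in (1), the automorphism is then a scalar, and $W=W'$. ∎

## 4. Endomorphisms which survive deformation and the return to commuting matrices

We will store a configuration in a module over three variables. Six further matrices will force all endomorphisms of this module to survive deformation, and this will preserve the inclusions. Adding variables to control deformations is in the spirit of the frames of [12]. The first four of our matrices are those of the classical reducibility example [8, 9].

**Lemma 6.** *Let $U_1,\dots,U_s$ be finite dimensional modules. Let $\Xi$ be a set of homomorphisms between them which, together with the projections, generates $\operatorname{End}(\bigoplus U_i)$. Let $\nu_1,\dots,\nu_s\ge1$, and suppose that $\Xi$ contains at most $\nu_i\nu_j$ maps $U_i\to U_j$ for $i\neq j$, and at most $(\nu_i-1)^2$ endomorphisms of $U_i$. Then $\operatorname{End}(\bigoplus U_i^{\nu_i})$ is generated by two elements $G_1,G_2$.*

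*Proof.* Let $G_1$ act by distinct scalars on the $\sum\nu_i$ summands. Let the matrix $G_2$ have identity entries in both directions between consecutive copies of each $U_i$, and place the members of $\Xi$ in unused positions. Polynomials in $G_1$ yield all projections, and these isolate the entries of $G_2$. ∎

Fix a solution $W$. Consider the star quiver with centre $0$ and arrows $a_\gamma:\gamma\to0$ and $b_\gamma:0\to\gamma'$ for $\gamma\in I$. Let $\Lambda_0$ be its path algebra modulo those $b_\delta a_\gamma$ for which $V_\gamma\subseteq V_\delta$. Only finitely many algebras $\Lambda_0$ arise as $k$ and $W$ vary.

The maps $V_\gamma\to E^3\to E^3/V_\gamma$ define a faithful $\Lambda_0$-module $V$ of dimension $54(|I|+1)k$. By Lemma 5, $\operatorname{End}V=K$. Put $t=1+\dim\Lambda_0$, $\Lambda=M_t(\Lambda_0)$ and $Y=V^t$. By Lemma 6, the algebra $\Lambda$ has two generators $\alpha,\beta$. We fix them once for each $\Lambda_0$.

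Let $\Pi=K[u_1,u_2,u_3]$ and $B=\Pi/(u_1,u_2,u_3)^2$. For any space $Y'$ with two operators $\alpha,\beta$, let $Y'^\sharp$ be the $B$-module $Y'\oplus Y'$ on which $u_1,u_2,u_3$ map the first summand to the second by $1,\alpha,\beta$, and kill the second. We assume $k$ so large that $\dim Y>\dim\Lambda$, and set
$$\nu=4\dim\Lambda\cdot\dim Y,\qquad U=K^\nu\oplus B^\nu\oplus(\Lambda^\sharp)^\nu\oplus Y^\sharp .$$
Every endomorphism of $Y^\sharp$ is a scalar plus a sum of maps factoring through $K$. So Lemma 6 applies, with $\Xi$ made up of bases of all the other homomorphism spaces. Let $G_1,G_2$ be the resulting generators of $\operatorname{End}_\Pi U$.

Define six endomorphisms of $K^2\otimes U$. The first four, $n_1,\dots,n_4$, are the $E_{ab}\otimes1$, where the $E_{ab}$ are the matrix units. The other two are
$$n_5=E_{12}\otimes G_1+E_{21}\otimes G_2,\qquad n_6=E_{11}\otimes G_1+E_{22}\otimes G_2 .$$
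Together they generate $\operatorname{End}_\Pi(K^2\otimes U)$. On the direct sum of two copies of $K^2\otimes U$, the matrices
$$x_i=\begin{pmatrix}0&0\\ n_i&0\end{pmatrix}\quad(1\le i\le6),\qquad \begin{pmatrix}u_j&0\\0&u_j\end{pmatrix}\quad(1\le j\le3)$$
commute. They define a point $X_W\in\operatorname{Com}_9(d)$, where $d=4\dim U\le Ck$ for an absolute constant $C$.

We will need the following property of $X_W$:

$(*)$ *If $0\ne(c_i)\in K^6$ and $\ell\neq0$ is a polynomial of degree at most one, then $(\sum c_ix_i)\,\ell(u)\ne0$.*

Indeed, some block of $\sum c_in_i$ is a nontrivial combination of $1$ and $G_1$, or of $1$ and $G_2$. Such a combination has an entry $B\to B$ which is a nonzero scalar, and $\ell(u)B\ne0$.

**Lemma 7.** *Let $(\tilde x,\tilde u)$ be a commuting deformation of $X_W$. There are polynomials $f_i$ of degree at most one, with coefficients in $\mathfrak m$, such that, after a conjugation which is trivial modulo $\mathfrak m$,*
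$$y_i:=\tilde x_i-f_i(\tilde u)=\begin{pmatrix}0&0\\ *&0\end{pmatrix},\qquad \tilde u_j=\begin{pmatrix}*&0\\ *&*\end{pmatrix}.$$

*Proof.* Write
$$\tilde x_i=\begin{pmatrix}\xi_i&\zeta_i\\ *&\xi_i'\end{pmatrix},\qquad \tilde u_j=\begin{pmatrix}*&\eta_j\\ *&*\end{pmatrix},$$
and suppose that the named blocks vanish modulo $\mathfrak m^l$. By completeness, it suffices to remove them modulo $\mathfrak m^{l+1}$, through operations which are trivial modulo $\mathfrak m^l$. Modulo $\mathfrak m^{l+1}$, commutativity gives
$$\zeta_in_j=\zeta_jn_i,\qquad [\xi_i,u_j]=\eta_jn_i, \tag{5}$$
$$n_i\xi_j+\xi_i'n_j=n_j\xi_i+\xi_j'n_i. \tag{6}$$
Conjugation by $\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$, with $h$ over $\mathfrak m^l$, adds $hn_i$ to $\xi_i$ and $-n_ih$ to $\xi_i'$.

First consider $i,j\le4$. We regard $\xi,\xi'$ as linear functions of a matrix $A\in M_2(K)$, and arrange $\xi(1)=0$ by conjugation. With $w=\xi'(1)$, equation (6) yields $\xi'(A)=\xi(A)+wA$, and then
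$$[A,\xi(A')]+[\xi(A),A']+w[A,A']=0 .$$
Taking the trace over $K^2$ shows that $w$ has the form $1\otimes w_0$. A further conjugation, with $h=w/2$, gives $\xi=\xi'$ and
$$[A,\xi(A')]+[\xi(A),A']=0 .$$
The case $A=1$ shows that the traceless part of $\xi(1)$ vanishes. Choose a basis of $\mathfrak{sl}_2$ with $[e_1,e_2]=e_3$ and its cyclic permutations, and let $\sum_b e_b\otimes\xi_{ab}$ be the traceless part of $\xi(e_a)$. The equation for $(e_1,e_2)$ reads $\xi_{13}=\xi_{23}=\xi_{11}+\xi_{22}=0$. Together with its cyclic permutations, it makes all $\xi_{ab}$ zero. Thus $\xi(A)=\xi'(A)=1\otimes g(A)$ for a linear function $g$.

For $j=5,6$, equation (6) now becomes
$$\xi'_jA-A\xi_j=[1\otimes g(A),\,n_j].$$
For $j=5$, the diagonal entries on the right vanish for all $A$. This forces $\xi_5=\xi'_5=\operatorname{diag}(g_5,g_5')$, whence $[g(A),G_1]=A_{12}(g_5-g_5')$. For $j=6$, the off-diagonal entries vanish. This forces $\xi_6'=\operatorname{diag}(g_6,g_6')$ and $\xi_6=\operatorname{diag}(g_6',g_6)$, whence $[g(A),G_1]=A_{11}(g_6-g_6')$.

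Comparison gives $g_5=g_5'$ and $g_6=g_6'$, and so $g(A)$ commutes with $G_1$ and $G_2$. Finally, (6) for the pair $(5,6)$ says that $[n_5,1\otimes g_6]=[n_6,1\otimes g_5]$. One side is off-diagonal and the other is diagonal, so both vanish.

We have reached $\xi_i=\xi_i'=1\otimes g_i$ for all $i$, with $g_i$ commuting with $\operatorname{End}_\Pi U$. Such an operator preserves a summand $B$ of $U$ and multiplies its generator by some $f_i\in B\otimes\mathfrak m^l/\mathfrak m^{l+1}$. Every element of $U$ is the image of this generator under an endomorphism, so $g_i=f_i(u)$. Subtracting $f_i(\tilde u)$ from $\tilde x_i$ therefore removes $\xi_i$ and $\xi_i'$.

Now (5) gives $\eta_jn_i=0$ for all $i$, so $\eta_j=0$. Index $\zeta_1,\dots,\zeta_4$ like the matrix units. For $b\ne b'$, the two sides of $\zeta_{ab}E_{a'b'}=\zeta_{a'b'}E_{ab}$ occupy different block columns, and so both vanish. Hence $\zeta_1,\dots,\zeta_4$ are zero, and (5) shows the same for $\zeta_5$ and $\zeta_6$. ∎

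In the situation of Lemma 7, we call the $\Pi\otimes R$-module $R^d/\sum_iy_iR^d$ the *top* of the deformation. One combination of the $y_i$ deforms $(E_{11}+E_{22})\otimes1$. It follows that $\sum_i y_iR^d$ is the second block summand, and that this combination maps the top isomorphically onto it. So the top is a deformation of $K^2\otimes U$.

Composing the $y_i$ with the inverse of this isomorphism, we obtain endomorphisms of the top which lift the $n_i$. Hence *every endomorphism of $K^2\otimes U$ lifts to the top.*

**Lemma 8.** *After a translation of the $u_j$ by elements of $\mathfrak m$, the top is a direct sum of modules of rank at most $2\dim\Lambda$ and two copies of a module $\tilde Y^\sharp$. Here $\tilde Y=\tilde V^t$, where $\tilde V$ is the $\Lambda_0\otimes R$-module of a deformation of the configuration of $W$. The two operators on $\tilde Y$ generate the algebra $M_t(\Lambda_0\otimes R)$.*

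*Proof.* Lifting idempotents, we decompose the top into deformations of the given summands of $K^2\otimes U$. All homomorphisms between these summands lift. In particular, the two deformations of $Y^\sharp$ are isomorphic. We translate the $u_j$ so that they vanish on the deformation of one summand $K$.

Let $Y'$ be $\Lambda$ or $Y$, and let $J$ be the deformation of a summand $Y'^\sharp$. Lifting all maps $K\to Y'^\sharp$ and $Y'^\sharp\to K$, we find $R$-direct summands $J_1,J_2$ of $J$, both of rank $\dim Y'$, with $u_jJ_1=0$ and $u_jJ\subseteq J_2$. Let $\bar u_j:J/J_1\to J_2$ be induced by $u_j$, and let $\theta:J_2\to J/J_1$ be the natural map. Then $\bar u_1$ is invertible, and $\bar u_i\theta\bar u_j=\bar u_j\theta\bar u_i$.

Put $\tilde\alpha=\bar u_1^{-1}\bar u_2$, $\tilde\beta=\bar u_1^{-1}\bar u_3$ and $\vartheta=\theta\bar u_1$. The equations say that $\vartheta$ commutes with $\tilde\alpha$ and $\tilde\beta$, and that $\vartheta[\tilde\alpha,\tilde\beta]=0$. Since $\Lambda$ has no nonzero commutative factor algebra, $[\alpha,\beta]$ generates its unit ideal. Thus $\vartheta$ annihilates an operator congruent to $1$, and so $\vartheta=0$. It follows that $J_1=J_2$ and $J\cong\tilde Y'^\sharp$, where $\tilde Y'=J/J_1$ carries the operators $\tilde\alpha,\tilde\beta$.

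Write $\tilde P$ and $\tilde Y$ for the deformations of $\Lambda$ and $Y$ so obtained. Every $\Lambda$-homomorphism $\Lambda\to\Lambda\oplus Y$ lifts to a map $\tilde P\to\tilde P\oplus\tilde Y$ commuting with $\tilde\alpha,\tilde\beta$. Choose $\varepsilon\in\tilde P$ lifting $1$. Its images under these maps span $\tilde P\oplus\tilde Y$.

Let $\tilde\Lambda$ be the $R$-algebra generated by $\tilde\alpha,\tilde\beta$ on $\tilde P\oplus\tilde Y$. Evaluation at $\varepsilon$ is then an injective map $\tilde\Lambda\to\tilde P$. It is surjective because it is so modulo $\mathfrak m$. Hence $\tilde\Lambda$ is $R$-free, with reduction $\Lambda$.

Lifting matrix units, we get $\tilde\Lambda=M_t(\tilde\Lambda_0)$. Lift the vertices and arrows of the star to $\tilde\Lambda_0$. If $b_\delta a_\gamma=0$ in $\Lambda_0$, the whole Peirce component containing this path is zero, and so is its lift. Thus $\tilde\Lambda_0\cong\Lambda_0\otimes R$, and $\tilde Y=\tilde V^t$ for a deformation $\tilde V$ of $V$.

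In $\tilde V$, the relation $b_\gamma a_\gamma=0$ and a comparison of ranks give $\operatorname{im}a_\gamma=\ker b_\gamma$. The other relations say that these submodules form a deformation of the configuration. ∎

*Proof of Proposition D.* By Lemma 4, at least $12^{k^2}/2^{|I|^2}$ solutions share the same algebra $\Lambda_0$, and hence the same $d$. It suffices to show that a component $\mathcal Y$ of $\operatorname{Com}_9(d)$ contains the points $X_W$ of at most $|I|!$ of these solutions.

For each $W$ with $X_W\in\mathcal Y$, complete the local ring of $\mathcal Y$ at $X_W$ and factor out a prime lying over the generic point. Embed the resulting domains $R_W$ in a common algebraically closed extension $L$ of the function field of $\mathcal Y$. Over $L$, all the tautological deformations become one and the same tuple $(x,u)$.

We claim that their tops agree over $L$. Let $f_i$ and $f_i'$ be the polynomials supplied by Lemma 7 for two solutions, and put $y_i=x_i-f_i(u)$ and $y_i'=x_i-f_i'(u)$. Then $y_iy_j=y_i'y_j'=0$.

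Property $(*)$ holds for $(y,u)$ over $L$. Indeed, its failure defines a closed subscheme of $\mathbb P^5\times\mathbb P^3$ over $R_W$ with empty closed fibre, and such a subscheme is empty.

The six differences $f_i-f_i'$ lie in a space of dimension four. So some nontrivial combination satisfies $\sum c_iy_i=\sum c_iy_i'$. This operator annihilates $y_j-y_j'=(f'_j-f_j)(u)$ for every $j$. By $(*)$, we conclude that $f_j=f_j'$, which proves the claim.

By semicontinuity, only scalars commute with the two operators on $\tilde Y\otimes L$. So $\tilde Y^\sharp\otimes L$ is indecomposable, and its dimension exceeds $2\dim\Lambda$. By Lemma 8 and the Krull–Schmidt theorem, the common top determines this module. The translation in Lemma 8 causes no ambiguity, as it is read off from the eigenvalues of the $u_j$. Hence the pair of operators on $\tilde Y\otimes L$ is independent of $W$, up to conjugacy.

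This pair generates a faithfully acting copy of $M_t(\Lambda_0\otimes L)$. Basic idempotents of a finite dimensional algebra are unique up to conjugacy, and so are their decompositions into primitive idempotents, up to order. In $\Lambda_0$, the centre and the sources of the star are intrinsically distinguished. Moreover, $\tilde V_\gamma\otimes L$ is the image of the one-dimensional Peirce component leading from $\gamma$ to the centre. Therefore the family $(\tilde V_\gamma\otimes L)_{\gamma\in I}$ is independent of $W$, up to a linear isomorphism and a permutation of $I$.

By Lemma 5, each permutation accounts for at most one solution. Consequently
$$\operatorname{irr}\operatorname{Com}_9(d)\ \ge\ \frac{12^{k^2}}{2^{|I|^2}\,|I|!}\ \ge\ 2^{k^2}$$
for all large $k$. ∎

## References

1. M. D. Atkinson, *Primitive spaces of matrices of bounded rank II*, J. Austral. Math. Soc. Ser. A 34 (1983).
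2. M. D. Atkinson and S. Lloyd, *Primitive spaces of matrices of bounded rank*, J. Austral. Math. Soc. Ser. A 30 (1981).
3. M. Chan and N. Ilten, *Fano schemes of determinants and permanents*, Algebra Number Theory 9 (2015).
4. J. Draisma, *Small maximal spaces of non-invertible matrices*, Bull. London Math. Soc. 38 (2006).
5. J. Edmonds, *Systems of distinct representatives and linear algebra*, J. Res. Nat. Bur. Standards 71B (1967).
6. D. Eisenbud and J. Harris, *Divisors on general curves and cuspidal rational curves*, Invent. Math. 74 (1983).
7. D. Eisenbud and J. Harris, *Vector spaces of matrices of low rank*, Adv. Math. 70 (1988).
8. M. Gerstenhaber, *On dominance and varieties of commuting matrices*, Ann. of Math. 73 (1961).
9. R. M. Guralnick, *A note on commuting pairs of matrices*, Linear Multilinear Algebra 31 (1992).
10. J. Heintz, *Definability and fast quantifier elimination in algebraically closed fields*, Theoret. Comput. Sci. 24 (1983).
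11. H. Huang and J. M. Landsberg, *On linear spaces of matrices of bounded rank*, arXiv preprint (2023).
12. J. Jelisiejew, *Pathologies on the Hilbert scheme of points*, Invent. Math. 220 (2020).
13. J. Jelisiejew and K. Šivic, *Components and singularities of Quot schemes and varieties of commuting matrices*, J. Reine Angew. Math. 788 (2022); arXiv:2106.13137.
14. V. Kabanets and R. Impagliazzo, *Derandomizing polynomial identity tests means proving circuit lower bounds*, Comput. Complexity 13 (2004).
15. J. M. Landsberg and G. Ottaviani, *New lower bounds for the border rank of matrix multiplication*, Theory Comput. 11 (2015).
16. L. Lovász, *Singular spaces of matrices and their application in combinatorics*, Bol. Soc. Brasil. Mat. 20 (1989).
17. V. Makam and A. Wigderson, *Singular tuples of matrices is not a null cone (and the symmetries of algebraic varieties)*, J. Reine Angew. Math. 780 (2021).
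18. E. Mukhin, V. Tarasov and A. Varchenko, *Schubert calculus and representations of the general linear group*, J. Amer. Math. Soc. 22 (2009).
19. I. Pak, G. Panova and D. Yeliussizov, *On the largest Kronecker and Littlewood–Richardson coefficients*, J. Combin. Theory Ser. A 165 (2019).
20. V. Strassen, *Rank and optimal computation of generic tensors*, Linear Algebra Appl. 52/53 (1983).
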